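# The full Lyapunov spectrum of real and quaternion Gaussian matrix products with arbitrary covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrester computed all Lyapunov exponents of products of complex Gaussian matrices with arbitrary covariance. For real and quaternion matrices, Kargin computed the largest one. We compute all of them, in every dimension. The real exponents are given by absolutely convergent double integrals, and the quaternion exponents are elementary functions. We deduce sharp inequalities between the real and complex spectra, and an asymptotic expansion whose constants do not depend on the dimension, the index or the covariance. The formulas also give the spectrum of every right-invariant ensemble.

## 1. Introduction and results

Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ according as $\beta=1,2,4$, and put $\theta=\beta/2$. Let $G$ be a $d\times d$ matrix over $\mathbb F$ whose real components are independent $N(0,1/\beta)$ variables. Let $\Sigma$ be positive definite, with eigenvalues $a=(a_1,\dots,a_d)$. We write $\mu_k=\mu_k^{(\beta)}(\Sigma)$ for the $k$-th largest Lyapunov exponent of a product of independent copies of $\Sigma^{1/2}G$. Quaternion eigenvalues and singular values are counted once, the determinant of a Hermitian matrix is the product of its eigenvalues, and $\psi$ is the digamma function.

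### Previous results

Suppose a random matrix $A$ is invertible, has $\log\|A^{\pm1}\|$ integrable, and has a law invariant under right multiplication by the unitary group of $\mathbb F^d$. Newman's formula ([9]; see [4, 5, 7] for all three fields) says that the sum of the top $k$ exponents is the expected log-volume spanned by the first $k$ columns of $A$. In our case,

$$F_k(a):=2(\mu_1+\dots+\mu_k)=\mathbb E\log\det W_k,\qquad W_k=G_k^*\Sigma G_k, \tag{1}$$

where $G_k$ consists of the first $k$ columns of $G$. This $\beta dk$-fold integral has been evaluated in the following cases.

- Newman [9] treated $\beta=1$ with $\Sigma=I$, and Mannion [8] treated $\beta=1$ with $d=2$.
- Forrester [3, Proposition 2] found every $\mu_k$ for $\beta=2$ and arbitrary $\Sigma$. He also found $F_d$ for $\beta=1$.
- Kargin [7, Theorem 1.1] found $\mu_1$ for all three fields and arbitrary $\Sigma$. Together with $F_d$ and inversion symmetry, this also gives $\mu_d$, and hence the whole spectrum when $d\le3$.

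Forrester's proof uses the Harish-Chandra–Itzykson–Zuber integral. Both Kargin [7, §2] and Forrester [4, §2.3] name the lack of a real or quaternion analogue as the obstacle to going further. For general $\Sigma$, the later work [5] also treats the largest exponent and the total sum. A related result is the double-integral formula of [10] for the eigenvalue density of real correlated Wishart matrices, stated there for the opposite regime $k\ge d$.

To my knowledge, the exponents with $1<k<d$ and $d\ge 4$ have not been evaluated for $\beta=1,4$ and general $\Sigma$.

### New results

Put

$$P(t)=\prod_{i=1}^d(1+a_it)=\sum_p e_pt^p,\qquad b_p(t)=\frac{e_pt^p}{P(t)},\qquad Q_k=b_0+\dots+b_{k-1},$$

where $e_p=0$ unless $0\le p\le d$. Define

$$\ell_\beta(k)=\psi(\theta k)-\log\theta,\qquad L_k=\int_0^\infty\big(\mathbf 1_{t<1}-Q_k(t)\big)\frac{dt}t,\qquad I_{pq}=\int_0^\infty b_pb_q\frac{dt}t\quad(p\ne q).$$

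**Theorem 1.** For every $d$, every $\Sigma$ and every $1\le k\le d$,

$$2\mu_k^{(\beta)}=\ell_\beta(k)+L_k+\mathcal E_k^{(\beta)},$$

where $\mathcal E_k^{(2)}=0$ and

$$\mathcal E_k^{(1)}=\int_0^\infty\!\!\int_0^\infty\operatorname{sgn}(1-\rho)\,\frac{\rho^{k-1}}{1+\rho}\sqrt{\frac{P(t)}{P(\rho^2t)}}\;\big(-Q_k'(t)\big)\,dt\,d\rho, \tag{2}$$

$$\mathcal E_k^{(4)}=-\sum_{0\le p<k\le q\le d}\frac{p+q+1-2k}{\min(2k-1-2p,\;2q+1-2k)}\,I_{pq}. \tag{3}$$

All integrals converge absolutely.

The case $\beta=2$ is Forrester's theorem in another form, and the case $k=1$ is Kargin's. The quantities $L_k$ and $I_{pq}$ are integrals of rational functions. So for distinct $a_i$, each quaternion exponent is a combination of $1,\log a_1,\dots,\log a_d$ with coefficients rational in $a$.

Next let

$$\varepsilon_j=\ell_2(j)-\ell_1(j)=\int_0^1\frac{x^{j-1}}{1+x}\,dx .$$

**Theorem 2.** For all $d$, $k$ and $a$,

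$$0\le2\sum_{j\le k}\big(\mu_j^{(2)}-\mu_j^{(1)}\big)\le\sum_{j\le k}\varepsilon_j,\qquad \big|2(\mu_k^{(2)}-\mu_k^{(1)})-\varepsilon_k\big|\le\log2 .$$

For each $k$, the first two bounds are the best that hold uniformly in $d$ and $a$. The absolute constant $\log 2$ is also best possible.

In particular, $k$-volumes never grow faster in the real model than in the complex one.

For the asymptotic result, let $t_*>0$ be the unique number for which $p_i=a_it_*/(1+a_it_*)$ satisfies $\sum_ip_i=k-\frac12$. Put

$$V=\sum_ip_i(1-p_i),\qquad V_3=\sum_ip_i(1-p_i)(1-2p_i).$$

**Theorem 3.** There are absolute constants $C,V_0$ such that, for $\beta\in\{1,2\}$ and all $d,k,a$ with $V\ge V_0$,

$$\Big|\,2\mu_k^{(\beta)}-\ell_\beta(k)+\log t_*-\Big(\frac1\beta-\frac12\Big)\frac{V_3}{V^2}\Big|\le\frac C{V^2}.$$

The leading approximation $2\mu_k\approx\log(k/t_*)$ is the known large-$d$ law [9, 6]. If $\Sigma$ has condition number at most $K$, then $p_i(1-p_j)\le Kp_i(1-p_i)$. Summing over $i,j$ gives $V\ge(k-\frac12)(d-k+\frac12)/(Kd)$. So for bounded $K$, Theorem 3 locates each bulk exponent to within $O(d^{-2})$.

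**Corollary 4.**

(i) Every random matrix $A$ satisfying the hypotheses of Newman's formula has Lyapunov exponents $\mathbb E\,\mu_k^{(\beta)}(A^*A)-\mu_k^{(\beta)}(I)$.

(ii) Let $r_k^2=\det W_k/\det W_{k-1}$, with $\det W_0=1$, and let $c=\exp(\ell_\beta(k)-2\mu_k)$. Then

$$4\operatorname{Var}\log r_k=2\lim_{B\to\infty}\int_0^B\big[F_k(a_0,a)-F_k(a)-\log(1+ca_0)\big]\frac{da_0}{a_0}-\psi'(\theta k),$$

where $F_k(a_0,a)$ is given by Theorem 1 in dimension $d+1$.

For $\beta=1,2$, $\operatorname{Var}\log r_k$ is the variance in the central limit theorem for the $k$-th log singular value [11]. For general $\Sigma$ it was computed for $k=1$ in [4].

**Method.** As in [3], we differentiate a moment of $\det W_k$ at exponent zero. We avoid group integrals by using the matrix gamma integral, which turns the moment into a Pfaffian. Its entries have simple poles at exponent zero, and the matrix of residues can be inverted explicitly. This gives $F_k$ up to a constant when $k$ is even and $d\ge2k$. Sending eigenvalues to $0$ and $\infty$ then gives the constant and all remaining cases.

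## 2. The correction terms

Let $\tau_i$ be independent, with $\Pr(\tau_i>t)=1/(1+t)$ for $t>0$. Let $T_1<\dots<T_d$ be the numbers $\tau_i/a_i$ in increasing order. Exactly $p$ of them are at most $t$ with probability $b_p(t)$. Hence

$$\Pr(T_n>t)=Q_n(t),\qquad L_n=-\mathbb E\log T_n .$$

Summing over the index $i$ that realizes $T_n$ gives

$$-tQ_n'(t)=\frac{t^n}{P(t)}\,\eta_n(t),\qquad \eta_n(t)=\sum_i\frac{a_i\,e_{n-1}^{(i)}}{1+a_it}, \tag{4}$$

where $e^{(i)}_{n-1}$ is the elementary symmetric polynomial with $a_i$ omitted.

For $1\le n\le d$ define

$$\chi_n(\rho)=\mathbb E\sqrt{P(T_n)/P(\rho^2T_n)},\qquad \Omega_n(\rho)=\rho^n\chi_n(\rho)+\rho^{-n}\chi_n(1/\rho),$$

and put $\Omega_0=2$.

**Lemma 5.** Let $\rho>1$, $\kappa=2\rho/(1+\rho^2)$ and $1\le n,k\le d$. Then:

(a) $\Omega_{n-1}=\rho^{n-1}\chi_n(\rho)+\rho^{1-n}\chi_n(1/\rho)$;

(b) $\rho^k\Omega_k-2=(\rho^2-1)\sum_{n=1}^k\rho^{2n-2}\chi_n(\rho)$;

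(c) $\Omega_n\le2$;

(d) $\kappa\le\Omega_n/\Omega_{n-1}\le1/\kappa$.

*Proof.* (a) Put $m=n-1$, $f(x)=\sqrt{b_m(e^x)}$ and $z=2\log\rho$. Since $Q_{m+1}-Q_m=b_m$, the density of $\log T_{m+1}$ minus the density of $\log T_m$ is $-2ff'$. For $m=0$ the second density is omitted. Integrating this difference against $(f(x+z)+f(x-z))/f(x)$ gives

$$-2\int f'(x)\big(f(x+z)+f(x-z)\big)dx=-2\big[f(x)f(x+z)\big]_{-\infty}^{\infty}.$$

This is $0$ for $1\le m<d$ and $2$ for $m=0$, which proves (a).

(b) By (a), $\rho^n\Omega_n-\rho^{n-1}\Omega_{n-1}=(\rho^2-1)\rho^{2n-2}\chi_n(\rho)$. Sum over $n$.

(c) The function $h(t)=\rho^{-n}\sqrt{P(\rho^2t)/P(t)}$ increases strictly from $\rho^{-n}$ to $\rho^{d-n}$. We have

$$\Omega_n=\mathbb E\frac1{h(T_n)}+\mathbb E\,h(T_n/\rho^2)=\int_0^\infty\Big[l^{-2}\Pr\big(h(T_n)<l\big)+\Pr\big(h(T_n/\rho^2)>l\big)\Big]dl .$$

Outside the range of $h$, the bracket equals $\min(1,l^{-2})$. At $l=h(t)$ it equals

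$$l^{-2}(1-Q_n(t))+Q_n(\rho^2t)=\frac{\sum_pe_pt^p\rho^{2\min(p,n)}}{P(\rho^2t)}\le\min(1,l^{-2}).$$

The integral of $\min(1,l^{-2})$ is $2$.

(d) Put $X=\rho^n\chi_n(\rho)$, $Y=\rho^{-n}\chi_n(1/\rho)$ and $m(t)=(\rho t)^n/\sqrt{P(t)P(\rho^2t)}$. By (4),

$$X=\int_0^\infty\eta_n(t)\,m(t)\frac{dt}t,\qquad Y=\int_0^\infty\eta_n(\rho^2t)\,m(t)\frac{dt}t .$$

Since $\eta_n(\rho^2t)\le\eta_n(t)\le\rho^2\eta_n(\rho^2t)$, we get $1\le X/Y\le\rho^2$. By (a), $\Omega_n/\Omega_{n-1}=(X+Y)/(X/\rho+\rho Y)$. This increases from $\kappa$ to $1/\kappa$ as $X/Y$ runs over $[1,\rho^2]$. ∎

Define $C_k^{(2)}=0$ and

$$C_k^{(1)}=\int_1^\infty\frac{2-\Omega_k(\rho)}{\rho^2-1}\,d\rho,\qquad C_k^{(4)}=-\sum_{j\ge1}\ \sum_{p\le k-j,\ q\ge k+j}\Big(\frac{q-p}{2j-1}-1\Big)I_{pq}.$$

All three vanish for $k=0$. Lemma 5(c),(d) and the substitution $2\,d\rho/(\rho^2-1)=-d\kappa/(1-\kappa^2)$ give

$$0\le2-\Omega_k\le2(1-\kappa^k),\qquad\int_1^\infty\frac{2(1-\kappa^k)}{\rho^2-1}\,d\rho=\sum_{j\le k}\varepsilon_j. \tag{5}$$

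So the integrand of $C_k^{(1)}$ has an integrable majorant that does not depend on $a$.

**Proposition 6.** For $1\le k\le d$, the function

$$D_{d,k}(a)=F_k(a)-\sum_{n\le k}\big(\ell_\beta(n)+L_n\big)-C_k^{(\beta)}$$

vanishes identically.

We prove this in Sections 3 and 4.

*Proof of Theorem 1 from Proposition 6.* We must check that $C_k-C_{k-1}=\mathcal E_k$.

Let $\beta=1$. Lemma 5(a),(c) give $\rho^{k-1}\chi_k(\rho)\le2\min(1,1/\rho)$ for all $\rho>0$, so (2) converges absolutely. By (a),

$$C_k-C_{k-1}=\int_1^\infty\frac{\rho^{-k}\chi_k(1/\rho)-\rho^{k-1}\chi_k(\rho)}{1+\rho}\,d\rho .$$

Substituting $\rho\mapsto1/\rho$ in the first term gives (2).

Let $\beta=4$. The pair $(p,q)$ occurs in $C_k$ for $j\le\min(k-p,q-k)$, and in $C_{k-1}$ for $j\le\min(k-1-p,q-k+1)$. Both ranges are empty unless $p<k\le q$. For such a pair, passing from $k-1$ to $k$ adds the term $j=k-p$ if $p+q\ge2k$. It removes the term $j=q-k+1$ if $p+q\le2k-2$, and changes nothing if $p+q=2k-1$. This gives (3). ∎

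## 3. Sending an eigenvalue to zero or infinity

**Lemma 7.** If $D_{d,k}$ is constant in $a$ whenever $k$ is even and $d\ge2k$, then Proposition 6 holds.

*Proof.* Let $1\le k\le d$, and append an eigenvalue $a_0$ to $a$. We claim that

$$\lim_{a_0\to0}D_{d+1,k}(a_0,a)=D_{d,k}(a)=\lim_{a_0\to\infty}D_{d+1,k+1}(a_0,a). \tag{6}$$

We treat the terms of $D$ in turn.

*The term $F$.* Appending $a_0$ replaces $W$ by $W+a_0gg^*$, where $g$ is an independent Gaussian vector. Monotone convergence gives $F_k(a_0,a)\to F_k(a)$ as $a_0\to0$.

For the second limit, work in size $k+1$, in an orthonormal basis whose last vector is $g/|g|$. Then

$$\det(W_{k+1}+a_0gg^*)=\det W_{k+1}+a_0|g|^2\det W',$$

where the leading block $W'$ has the law of $W_k$. Since $\mathbb E\log|g|^2=\ell_\beta(k+1)$, monotone convergence gives

$$F_{k+1}(a_0,a)-\log a_0\to F_k(a)+\ell_\beta(k+1).$$

*The terms $L_n$.* We have $\sum_{n\le k}\log T_n=\min_{|S|=k}\sum_{i\in S}\log(\tau_i/a_i)$ and $\mathbb E\log\tau_0=0$. By monotone convergence, $\sum_{n\le k}L_n(a)$ is the limit of $\sum_{n\le k}L_n(a_0,a)$ as $a_0\to0$. It is also the limit of $\sum_{n\le k+1}L_n(a_0,a)-\log a_0$ as $a_0\to\infty$.

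*The term $C^{(1)}$.* In the first limit the new $T_k$ eventually equals the old $T_k$. In the second limit the new $T_{k+1}$ does. The new factor $\sqrt{(1+a_0T)/(1+a_0\rho^2T)}$ tends to $1$ and $1/\rho$ respectively. By bounded convergence, the new $\Omega_k(\rho)$, respectively $\Omega_{k+1}(\rho)$, tends to the old $\Omega_k(\rho)$. The majorant in (5) lets us integrate over $\rho$.

*The term $C^{(4)}$.* The new $b_p$ is $(b_p+a_0t\,b_{p-1})/(1+a_0t)$, which tends to $b_p$ and $b_{p-1}$ respectively. Only pairs with $q-p\ge2$ occur. For these, $(b_p+b_{p-1})(b_q+b_{q-1})$ is a majorant integrable against $dt/t$.

This proves (6). By iterating (6), every $D_{d,k}$ is a limit of some $D_{d',k'}$ with $k'$ even and $d'\ge2k'$, so it is constant. Iterating further shows that the constant equals $D_{1,1}$.

For $d=1$ we have $F_1=\ell_\beta(1)+\log a_1$, $L_1=\log a_1$ and $C_1^{(4)}=0$. Also

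$$\chi_1(\rho)=\int_0^\infty(1+t)^{-3/2}(1+\rho^2t)^{-1/2}dt=\frac2{1+\rho},$$

so $\Omega_1=2$ and $C_1^{(1)}=0$. Hence $D_{1,1}=0$. ∎

## 4. The main computation

In this section $k$ is even and $d\ge2k$. The symbol $\doteq$ means equality up to an additive constant that does not depend on $a$. By Lemma 7 it suffices to prove

$$F_k\doteq\sum_{n\le k}L_n+C_k^{(\beta)}. \tag{7}$$

Both sides increase by $k\log c$ under $a\mapsto ca$, so we may assume that all $a_i<1$. Coefficients of power series with negative index are zero.

### 4.1 A Pfaffian with a pole

We use the gamma integral over positive definite $k\times k$ matrices $S$ over $\mathbb F$ [2, §VII.1]. For $W>0$ and $s>\theta(k-1)$ it states that

$$\int e^{-\operatorname{Re}\operatorname{tr}(SW)}(\det S)^{s-\theta(k-1)-1}dS=\text{const}\cdot(\det W)^{-s}\prod_{j=0}^{k-1}\Gamma(s-j\theta).$$

If $S$ has eigenvalues $t_j$, then $\mathbb Ee^{-\theta\operatorname{Re}\operatorname{tr}(SW_k)}=\prod_jP(t_j)^{-\theta}$. Tonelli's theorem and the change to eigenvalue coordinates give

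$$\mathbb E\det(\theta W_k)^{-s}\prod_{j=0}^{k-1}\Gamma(s-j\theta)=\text{const}\int_{\mathbb R_+^k}\prod_{i<j}|t_i-t_j|^\beta\prod_j\omega(t_j)\,dt, \tag{8}$$

where $\omega(t)=t^{s-\theta(k-1)-1}P(t)^{-\theta}$. The constants are nonzero and depend only on $\beta$ and $k$.

The integral converges on the nonempty interval $\theta(k-1)<s<\theta(d-k+1)$. The expectation is also finite for $s\le0$. It is therefore holomorphic on $\operatorname{Re}s<\theta(d-k+1)$.

By the identities of Andréief and de Bruijn [1], the integral in (8) is a constant multiple of

$$\begin{aligned}
&\operatorname{Pf}\Big[\iint_{0<x<y}(x^iy^j-x^jy^i)\,\omega(x)\omega(y)\,dx\,dy\Big]_{0\le i,j<k}&&(\beta=1),\\
&\det\Big[\int_0^\infty t^{i+k-1-j}\omega(t)\,dt\Big]_{0\le i,j<k}&&(\beta=2),\\
&\operatorname{Pf}\Big[(j-i)\int_0^\infty t^{i+j-1}\omega(t)\,dt\Big]_{0\le i,j<2k}&&(\beta=4).
\end{aligned}$$

Call the matrix $M(s)$. In each case we show below that it continues meromorphically to the same half-plane, with

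$$M(s)=R/s+M_0+O(s)$$

and $R$ invertible. The gamma product in (8) has a pole at $0$ of order $k/2$, $k$, $k$ respectively. This is the degree of the Pfaffian or determinant in its entries. Multiply (8) by that power of $s$ and take the logarithmic derivative at $0$. We obtain

$$F_k\doteq-\tfrac12\operatorname{tr}(R^{-1}M_0)\quad(\beta=1,4),\qquad F_k\doteq-\operatorname{tr}(R^{-1}M_0)\quad(\beta=2). \tag{9}$$

We need two elementary facts.

First, let $H$ be analytic at $0$, continuous on $[0,\infty)$, and decaying like a power. Splitting the integral near $0$ shows that its Mellin transform $\int_0^\infty t^{s-1}H\,dt$ continues meromorphically to the left. Its poles are simple, and its residue at $-n$ is the $n$-th Taylor coefficient of $H$. Its constant term at $0$ is $\int_0^\infty(H-H(0)\mathbf 1_{t<1})\,dt/t$.

Second, let $\Lambda=\{-r,-r+1,\dots,r\}$, where $r$ is half an odd integer. Let $u,v$ be power series with $uv=1$, and let $c_\alpha\ne0$. For matrices indexed by $\Lambda$,

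$$R_{\lambda\nu}=\sum_{\alpha\in\Lambda}c_\alpha\,u_{\alpha-\lambda}u_{-\alpha-\nu}\quad\Longrightarrow\quad(R^{-1})_{\nu\lambda}=\sum_{\alpha\in\Lambda}c_\alpha^{-1}\,v_{\lambda-\alpha}v_{\nu+\alpha}. \tag{10}$$

To verify this, multiply the two matrices and use $uv=1$ twice.

### 4.2 The complex case

Here $M_{ij}=\int_0^\infty t^{s+i-j-1}P^{-1}dt$. So $R_{ij}=u_{j-i}$ with $u=1/P$, and $(R^{-1})_{ji}=e_{i-j}$. Therefore $\operatorname{tr}(R^{-1}M)$ is the Mellin transform of $\sum_{p<k}(k-p)b_p=\sum_{n\le k}Q_n$. Now (9) gives (7).

### 4.3 The quaternion case

Shift the indices by $r=k-\frac12$, so that they lie in $\Lambda$. Then

$$M_{\lambda\nu}=(\nu-\lambda)\int_0^\infty t^{s+\lambda+\nu-1}P^{-2}\,dt .$$

With $u=1/P$,

$$R_{\lambda\nu}=(\nu-\lambda)\sum_\alpha u_{\alpha-\lambda}u_{-\alpha-\nu}=\sum_\alpha(-2\alpha)\,u_{\alpha-\lambda}u_{-\alpha-\nu}.$$

The last step uses the symmetry $\alpha\mapsto\lambda-\nu-\alpha$.

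Apply (10) with $v=P$, and put $p=\lambda-\alpha$ and $q=\nu+\alpha$. The values $\alpha=\pm(j-\frac12)$ contribute equally to the trace. Hence $\frac12\operatorname{tr}(R^{-1}M)$ is the Mellin transform of

$$H=\sum_{j=1}^k\ \sum_{p\le k-j,\ q<k+j}\Big(1-\frac{q-p}{2j-1}\Big)b_pb_q,\qquad H(0)=k .$$

We have $\sum_qb_q=1$ and $\sum_q(p-q)b_pb_q=tb_p'$. Completing the sum over $q$ therefore gives

$$H=\sum_{j=1}^k\Big[Q_{k+1-j}+\frac{tQ_{k+1-j}'}{2j-1}+\sum_{p\le k-j,\ q\ge k+j}\Big(\frac{q-p}{2j-1}-1\Big)b_pb_q\Big].$$

By (9), $F_k\doteq\int_0^\infty(k\mathbf 1_{t<1}-H)\,dt/t$. Since $\int_0^\infty Q_n'\,dt=-1$, this is (7).

### 4.4 The real case

Shift the indices by $r=(k-1)/2$. Because $k$ is even, the elements of $\Lambda$ are not integers. Put $w=P^{-1/2}=\sum w_pt^p$; this series has radius of convergence greater than $1$. Then $M_{\lambda\nu}=J_{\lambda\nu}-J_{\nu\lambda}$, where

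$$J_{\lambda\nu}(s)=\iint_{0<x<y}x^{s+\lambda-1}y^{s+\nu-1}w(x)w(y)\,dx\,dy .$$

**Step 1: continuation.** Define

$$U_\alpha(y)=\sum_{p\ge0}\frac{w_p}{\alpha+p}+\int_1^yx^{\alpha-1}w(x)\,dx .$$

This equals $\int_0^yx^{\alpha-1}w\,dx$ if $\operatorname{Re}\alpha>0$, and it equals $\sum_pw_py^{\alpha+p}/(\alpha+p)$ if $y\le1$. It is bounded on $y\ge1$ if $\operatorname{Re}\alpha<d/2$. Splitting $J_{\lambda\nu}$ at $y=1$ gives

$$J_{\lambda\nu}(s)=\sum_{p,q\ge0}\frac{w_pw_q}{(s+\lambda+p)(2s+\lambda+\nu+p+q)}+\int_1^\infty y^{s+\nu-1}w(y)U_{s+\lambda}(y)\,dy. \tag{11}$$

This is meromorphic on $\operatorname{Re}s<d/2-r$. As $\lambda\notin\mathbb Z$, the only terms singular at $s=0$ are those with $\lambda+\nu+p+q=0$, and their poles are simple.

**Step 2: inverting the residue.** From (11),

$$R_{\lambda\nu}=\frac12\sum_{p+q=-\lambda-\nu}w_pw_q\Big(\frac1{\lambda+p}-\frac1{\nu+q}\Big)=\sum_{\alpha\in\Lambda}\frac{w_{\alpha-\lambda}\,w_{-\alpha-\nu}}\alpha .$$

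Apply (10) with $v=\sqrt P$. The symmetry $\alpha\mapsto\lambda-\nu-\alpha$ and the identity $v^2=P$ remove the square root:

$$(R^{-1})_{\nu\lambda}=\sum_\alpha\alpha\,v_{\lambda-\alpha}v_{\nu+\alpha}=\frac{\lambda-\nu}2\,e_{\lambda+\nu}.$$

Thus

$$\tfrac12\operatorname{tr}(R^{-1}M)=\sum_{\lambda,\nu\in\Lambda}\frac{\lambda-\nu}2\,e_{\lambda+\nu}J_{\lambda\nu}(s).$$

Only pairs with $\lambda+\nu\ge0$ contribute. So the singular terms of (11) that remain have $\lambda+\nu=p=q=0$, and these do not depend on $a$. Set $s=0$ in all the other terms and write $1/m=\int_0^1y^m\,dy/y$, with $m=\lambda+\nu+p+q$. Then (9) becomes

$$F_k\doteq\int_0^\infty\big(k\mathbf 1_{y<1}-H(y)\big)\frac{dy}y,\qquad H(y)=\sum_{\nu\in\Lambda}y^\nu w(y)\,S_\nu(y), \tag{12}$$

where

$$S_\nu=\sum_{\lambda\in\Lambda}\frac{\lambda-\nu}2\,e_{\lambda+\nu}U_\lambda .$$

The function $H$ is analytic at $0$, with $H(0)=k$.

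**Step 3: integration by parts.** Fix $\nu$. Put $n=\nu+r+1\in\{1,\dots,k\}$ and $f_n(y)=y^{-\nu}\sqrt{P(y)}$. Since $f_n^2Q_n=\sum_{p<n}e_py^{p-2\nu}$,

$$S_\nu'=\sum_{p<n}\frac{p-2\nu}2\,e_p\,y^{p-\nu-1}w=\frac{(f_n^2Q_n)'}{2f_n}=(f_nQ_n)'-\frac12f_nQ_n'.$$

By (4), $f_nQ_n'=O(y^r)$ at $0$, so it is integrable there. It follows that

$$S_\nu(y)=f_n(y)Q_n(y)+\tfrac12\,\mathbb E\big[f_n(T_n)\mathbf 1_{T_n<y}\big].$$

There is no constant of integration, because near $0$ both sides are series in powers $y^m$ with $m\in\mathbb Z+\frac12$. Since $y^\nu w=1/f_n$, we get

$$H(y)=\sum_{n=1}^k\Big(Q_n(y)+\frac12\,\mathbb E\Big[\frac{f_n(T_n)}{f_n(y)}\mathbf 1_{T_n<y}\Big]\Big).$$

Insert this in (12), substitute $y=\rho^2T_n$, and use $2\nu=2n-k-1$. With Lemma 5(b), this gives

$$F_k-\sum_{n\le k}L_n\doteq-\sum_{n=1}^k\int_1^\infty\rho^{2n-k-2}\chi_n(\rho)\,d\rho=-\int_1^\infty\frac{\Omega_k-2\rho^{-k}}{\rho^2-1}\,d\rho\doteq C_k^{(1)} .$$

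This is (7). Proposition 6 and Theorem 1 are proved. ∎

## 5. Proofs of Theorem 2 and Corollary 4

*Proof of Theorem 2.* By Proposition 6,

$$2\sum_{j\le k}\big(\mu_j^{(2)}-\mu_j^{(1)}\big)=\sum_{j\le k}\varepsilon_j-C_k^{(1)},$$

and (5) gives $0\le C_k^{(1)}\le\sum_{j\le k}\varepsilon_j$. This proves the first two bounds.

Lemma 5(c),(d) give $|\Omega_k-\Omega_{k-1}|\le2(1-\kappa)$. By the integral in (5), $|\mathcal E_k^{(1)}|\le\varepsilon_1=\log2$, which is the third bound.

For sharpness take $\Sigma=I$. Gram–Schmidt applied to (1) gives $2\mu_k^{(\beta)}=\ell_\beta(d-k+1)$, so $2(\mu_k^{(2)}-\mu_k^{(1)})=\varepsilon_{d-k+1}$. The lower bound is approached as $d\to\infty$, and the upper bound is attained at $d=k$. The constant $\log2$ is approached for $k=1$ as $d\to\infty$. ∎

*Proof of Corollary 4.* (i) Write $G_k=U_kR$, with $U_k$ a uniformly distributed orthonormal $k$-frame. Then $\det W_k=\det(U_k^*\Sigma U_k)\det(G_k^*G_k)$, so

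$$\mathbb E\log\det(U_k^*\Sigma U_k)=F_k(a)-F_k(1,\dots,1).$$

The first $k$ columns of $A$ have the law of $AU_k$, with $U_k$ independent of $A$. Condition on $A$ and apply Newman's formula.

(ii) Let $g\in\mathbb F^k$ be an independent Gaussian vector and $Z=g^*W_k^{-1}g$. The rank-one update formula gives

$$F_k(a_0,a)-F_k(a)=\mathbb E\log(1+a_0Z).$$

We have $(W_k^{-1})_{kk}=r_k^{-2}$, and $W_k$ is unitarily invariant. So $Z$ has the law of $|g|^2/r_k^2$, with independent factors. Hence $\mathbb E\log Z=\log c$ and $\operatorname{Var}\log Z=\psi'(\theta k)+4\operatorname{Var}\log r_k$. Next,

$$\int_0^B\log\frac{1+a_0Z}{1+a_0c}\,\frac{da_0}{a_0}=\frac12\log^2\frac Zc+\log(Bc)\log\frac Zc+\int_{Bc}^{BZ}\log\Big(1+\frac1u\Big)\frac{du}u .$$

The middle term has mean zero. The last term tends to $0$ as $B\to\infty$, and for $B\ge1$ it is bounded by a constant times $1+\log^2Z$. This bound is integrable, by comparison with $\Sigma=I$. Take expectations and let $B\to\infty$. ∎

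## 6. Proof of Theorem 3

All implied constants in this section are absolute. Put $h=V^{-1/2}$ and $\delta=V_3/V\in[-1,1]$. By Theorem 1 it suffices to show that

$$\mathbb E\log(T_k/t_*)=O(h^4),\qquad \mathcal E_k^{(1)}=\tfrac12\delta h^2+O(h^4). \tag{13}$$

**Step 1: uniform bounds.** Let $B_i$ be independent Bernoulli variables with means $p_i$, and put $u_i=\Pr(\sum_{j\ne i}B_j=k-1)$. By (4), the density of $\log(T_k/t_*)$ is $ge^{-\phi}$, where

$$\phi(x)=\log\frac{P(t_*e^x)}{P(t_*)}-\Big(k-\frac12\Big)x,\qquad g(x)=\sum_i\frac{p_i(1-p_i)\,u_i\,e^{x/2}}{1-p_i+p_ie^x}.$$

Substituting $t=t_*e^x$ and $\rho=e^{(y-x)/2}$ in (2) gives

$$\mathcal E_k^{(1)}=\iint_{\mathbb R^2}\frac{\operatorname{sgn}(x-y)}{4\cosh((x-y)/4)}\,g(x)\,e^{-(\phi(x)+\phi(y))/2}\,dx\,dy. \tag{14}$$

We have $\phi(0)=\phi'(0)=0$, $\phi''(0)=V$ and $\phi'''(0)=V_3$. Differentiating term by term gives $|\phi'''|\le\phi''$ and $\phi^{(4)},\phi^{(5)}=O(\phi'')$. Hence $Ve^{-|x|}\le\phi''(x)\le Ve^{|x|}$, and so

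$$\phi(x)\ge\tfrac13V\min(x^2,|x|).$$

The function $g$ is a positive combination of translates of $\operatorname{sech}(x/2)$. Therefore $|(\log g)'|\le\frac12$, and the second and third derivatives of $\log g$ are $O(1)$. Put $\gamma=g'(0)/g(0)$.

**Step 2: Laplace's method.** Set $x=h\xi$ and $y=h\zeta$. By Step 1, for large $V$ the regions where $|\xi|$ or $|\zeta|$ exceeds $h^{-1/3}$ contribute $O(g(0)h^{10})$ to the integrals below. On the remaining region, Taylor's theorem gives

$$g(x)e^{-\phi(x)}=g(0)e^{-\xi^2/2}\Big[1+h\Big(\gamma\xi-\frac{\delta\xi^3}6\Big)+h^2q_1(\xi)+O\big(h^3(1+|\xi|^9)\big)\Big],$$

$$\frac{g(x)e^{-(\phi(x)+\phi(y))/2}}{\cosh((x-y)/4)}=g(0)e^{-(\xi^2+\zeta^2)/4}\Big[1+h\Big(\gamma\xi-\frac{\delta(\xi^3+\zeta^3)}{12}\Big)+h^2q_2(\xi,\zeta)+O\big(h^3(1+|\xi|^9+|\zeta|^9)\big)\Big].$$

Here $q_1,q_2$ are polynomials of degree at most $6$ with bounded coefficients, containing only monomials of even total degree.

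Integrating the first expansion against $1$ and against $x$ gives

$$\sqrt{2\pi}\,h\,g(0)=1+O(h^2),\qquad\mathbb E\log(T_k/t_*)=h^2(\gamma-\delta/2)+O(h^4). \tag{15}$$

Now insert the second expansion in (14). The terms $1$ and $q_2$ integrate to zero under $(\xi,\zeta)\mapsto(-\xi,-\zeta)$. The term $\xi^3+\zeta^3$ integrates to zero under $\xi\leftrightarrow\zeta$. Since $\iint\operatorname{sgn}(\xi-\zeta)\,\xi\,e^{-(\xi^2+\zeta^2)/4}\,d\xi\,d\zeta=4\sqrt{2\pi}$, we obtain

$$\mathcal E_k^{(1)}=\gamma h^2+O(h^4). \tag{16}$$

**Step 3: the value of $\gamma$.** By definition,

$$\gamma=\frac{\sum_ip_i(1-p_i)\,u_i\,(\frac12-p_i)}{\sum_ip_i(1-p_i)\,u_i}.$$

The mean of the $u_i$ with weights $p_i(1-p_i)$ is $g(0)/V$, which has exact order $h$ by (15). We show that $u_i-u_j=O(h^3)$ for all $i\ne j$. This implies $\gamma=\delta/2+O(h^2)$, and then (15) and (16) give (13).

Let $N=\sum_{l\ne i,j}B_l$ and $\varphi(s)=\mathbb Ee^{\mathrm is(N-k+3/2)}$. By Fourier inversion,

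$$u_i-u_j=(p_j-p_i)\big[\Pr(N=k-2)-\Pr(N=k-1)\big]=\frac{p_i-p_j}\pi\int_{-\pi}^\pi\sin\frac s2\,\operatorname{Im}\varphi(s)\,ds .$$

Since $|1-p+pe^{\mathrm is}|^2=1-4p(1-p)\sin^2(s/2)$, we have

$$|\varphi(s)|\le\exp\big(-2(V-\tfrac12)\sin^2(s/2)\big).$$

Moreover $|\mathbb EN-k+\frac32|\le1$, and $\arg(1-p+pe^{\mathrm is})=ps+O(p(1-p)|s|^3)$ for $|s|\le1$. Therefore

$$|\operatorname{Im}\varphi(s)|=O\big(|s|+V|s|^3\big)\,|\varphi(s)|,$$

and this bound is trivial for $|s|>1$. The integral is thus $O(V^{-3/2})=O(h^3)$, as required. ∎

## 7. Two consistency checks

These are not needed for the proofs.

For $\beta=1$ and $k=1$, put $w=P^{-1/2}$, so that $Q_1=w^2$. Lemma 5(b) gives

$$\mathcal E_1^{(1)}=2\log2-\int_1^\infty\chi_1(\rho)\frac{d\rho}\rho=2\log2-\int_0^\infty(w-w^2)\frac{dt}t .$$

Theorem 1 becomes $2\mu_1=\psi(1)+\log2+\int_0^\infty(\mathbf 1_{t<1}-w)\,dt/t$, which is Kargin's formula.

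For $\beta=4$, $d=4$, $k=2$ and $\Sigma=I$, we have $L_2=\frac12$ and

$$\mathcal E_2^{(4)}=I_{02}-\tfrac13I_{04}-I_{13}-2I_{14}=\tfrac17-\tfrac1{420}-\tfrac4{35}-\tfrac8{105}=-\tfrac1{20}.$$

So $2\mu_2=\psi(4)-\log2+\frac9{20}=\psi(6)-\log2$, the known value.
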